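\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\bA{\mathbb{A}}
\newcommand\bG{\mathbb{G}}
\newcommand\bP{\mathbb{P}}
\newcommand\bV{\mathbb{V}}
\renewcommand\O{\mathscr{O}}
\newcommand\sA{\mathscr{A}}
\newcommand\sE{\mathscr{E}}
\newcommand\sH{\mathscr{H}}
\newcommand\sI{\mathscr{I}}
\newcommand\sJ{\mathscr{J}}
\newcommand\sT{\mathscr{T}}
\newcommand\fS{\mathfrak{S}}
\newcommand\fX{\mathfrak{X}}
\newcommand\fY{\mathfrak{Y}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fm{\mathfrak{m}}
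\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\an{\mathrm{an}}
\newcommand\red{\mathrm{red}}
\newcommand\reg{\mathrm{reg}}
\newcommand\id{\mathrm{id}}
\newcommand\pr{\mathrm{pr}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Fr{\mathrm{Fr}}
\newcommand\Coh{\mathrm{Coh}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\sHom{\mathscr{H}\!\mathit{om}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\newcommand\ten{\otimes}
\newcommand\by{\times}
\newcommand\git{/\!\!/}
\newcommand\co{\colon}

\begin{document}

\begin{abstract}
We show that a proper complex analytic Deligne--Mumford stack is algebraic if and only if its coarse moduli space is Moishezon, answering a question posed by To\"en in 1999. More generally, we determine which analytic Artin stacks with a compact good moduli space are algebraic. The moduli space has to be Moishezon, and some coherent sheaf has to detect the central tori of the generic stabilisers. The second condition is vacuous when these stabilisers are finite, semisimple or unipotent. No smoothness, reducedness or global quotient hypothesis is imposed.
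\end{abstract}

\title{Algebraising complex analytic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section*{Introduction}

By Artin's theorem (\cite{Art} Theorem 7.3), a compact complex space comes from an algebraic space if it is Moishezon, meaning that each irreducible component has as many independent meromorphic functions as its dimension. For a moduli problem constructed analytically, this can show that the moduli space is algebraic. It does not show that the moduli stack is, a limitation pointed out in \cite{Hal}, because meromorphic functions do not see automorphisms.

In \cite{Toe} Chapter 5, To\"en asked whether every proper analytic Deligne--Mumford stack with algebraic coarse moduli space is algebraisable. He proved that this holds after blowing up, and proposed to remove the blow-up by adapting Artin's methods. The GAGA theorems of \cite{Toe}, \cite{Lur} and \cite{PY} algebraise sheaves and morphisms on stacks which are already known to be algebraic, and \cite{Por} \S 8 reduces the algebraisation of a derived stack to that of its truncation. For stabilisers of positive dimension, the closest result we know is Greb's algebraisation theorem \cite{Gre} for holomorphic actions of a reductive group with projective analytic Hilbert quotient. That theorem concerns global quotients, where the representations of the group supply vector bundles from the outset.

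In Corollary \ref{toen}, we answer To\"en's question affirmatively. This is a special case of Theorem \ref{main}, which applies to any analytic stack $\fX$ with a compact good moduli space $X$, so to stacks which are locally quotients by reductive groups. It says that $\fX\to X$ is algebraisable if and only if
\begin{enumerate}
\item $X$ is Moishezon, and
\item there is a coherent sheaf $F$ on $\fX$ such that, for a dense set of points $y$ of $\fX$, no non-trivial central torus of $\Aut(y)^{\circ}$ acts trivially on the fibre $F(y)$.
\end{enumerate}
Thus algebraicity is detected generically, as it is for spaces. If the generic stabilisers are finite we may take $F=0$, however large the special stabilisers are. In general the second condition cannot be dropped (Example \ref{k3}). The algebraisation is unique and functorial (Corollary \ref{equiv}).

Our strategy is to build a smooth atlas of $\fX$ whose \v Cech nerve is a simplicial affine scheme. The conditions for a simplicial scheme to present a stack can be tested analytically, so no further gluing is required. The atlas is the frame bundle of a faithful vector bundle, defined \'etale locally on $X$, and its algebraic structure comes from GAGA on $X$. The main difficulty is to relate such a vector bundle to coherent sheaves defined on a compact stack, since an analytic stack has no evident supply of these.

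The paper is organised as follows. Section \ref{background} collects the properties of analytic good moduli spaces which we need. Section \ref{regsn} introduces regular sheaves, which will play the part of algebraic coherent sheaves. The key results there are that regular sheaves are closed under suitable extensions, and that regular vector bundles lift from any closed substack containing all the closed points. In Section \ref{framesn}, a faithful regular vector bundle is used to produce the simplicial scheme. Section \ref{existsn} constructs this bundle on a closed substack which is generically a gerbe, and Section \ref{algsn} combines these steps in an induction on $\dim X$.

\subsection*{Notation and conventions}

Complex spaces are Hausdorff but need not be reduced, and reductive groups need not be connected. An analytic stack is a stack on complex spaces with a smooth atlas. Closed substacks are analytic, and Zariski open means the complement of a closed analytic subset. For an affine scheme $Y$, we write $O(Y)$ for its ring of functions.

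The fibre of a coherent sheaf $F$ at a point $y$ of a stack is a representation $F(y)$ of $\Aut(y)$. We call $F$ \emph{faithful} if all these representations are faithful. We put $F^{\vee}:=\sHom(F,\O)$, and a \emph{tensor construction} on $F$ is a finite direct sum of sheaves $F^{\ten a}\ten (F^{\vee})^{\ten b}$. Recall that every representation of a reductive group is a summand of a tensor construction on any given faithful one.

We use the following results freely. A compact complex space is Moishezon if and only if it is $M^{\an}$ for a proper algebraic space $M$ (\cite{Art} Theorem 7.3). For such $M$, analytification $\Coh(M)\to\Coh(M^{\an})$ is an equivalence preserving cohomology (\cite{Toe} Chapter 5, \cite{PY} \S 7); we refer to this as GAGA. A morphism of $\C$-schemes of finite type is smooth, surjective or an isomorphism if and only if its analytification is (\cite{SGA1} XII \S 3).

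\section{Background on analytic good moduli spaces}\label{background}

\subsection{Definitions and basic properties}

\begin{definition}\label{gooddef}
A morphism $\pi\co\fX\to X$ from an analytic stack to a complex space is a \emph{good moduli space} if $X$ is covered by open subsets $X'$ admitting isomorphisms
\[
\fX_{X'}\cong [Y/G]^{\an}\by_{(Y\git G)^{\an}}X'
\]
over $X'$, where $G$ is a reductive group, $Y$ an affine $G$-scheme of finite type, and the fibre product is taken along a holomorphic map $f\co X'\to (Y\git G)^{\an}$. We call these data a \emph{chart}, and put $W:=Y^{\an}\by_{(Y\git G)^{\an}}X'$, so that $\fX_{X'}=[W/G]$.
\end{definition}

The fibre over $x\in X$ has a unique closed point, which lies in the closure of every point of the fibre. We write $G_x$ for its stabiliser, a reductive group, and $F(x)$ for the fibre of a sheaf $F$ there. By Luna's slice theorem (\cite{Lun1}; see \cite{AHR} Theorem 4.12), there is a chart \emph{centred at $x$}, meaning that $W$ has a fixed point over $x$, and so $G=G_x$. We say that something holds \emph{near $x$} if it holds over an open neighbourhood of $x$ in $X$. In a chart, each representation $\rho$ of $G$ gives a vector bundle $\O\ten\rho$.

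\begin{lemma}\label{basic}
Let $\pi\co\fX\to X$ be a good moduli space.
\begin{enumerate}
\item The functor $\pi_*$ is exact and sends coherent sheaves to coherent sheaves. In a chart, it sends the pullback of a finitely generated equivariant $O(Y)$-module $N$ to $f^*(N^G)^{\an}$. We have $\pi_*\O=\O_X$, and $\pi_*(F\ten\pi^*L)=\pi_*F\ten L$ for coherent $F$ and $L$.
\item Locally on $X$, every coherent sheaf is a quotient of some $\O\ten\rho$.
\item The closed substack with ideal $\sI$ has as good moduli space the closed subspace with ideal $\pi_*\sI$.
\item A coherent sheaf $F$ with $F(x)=0$ vanishes near $x$. Locally on $X$, maps from a vector bundle lift along surjections of coherent sheaves. In a chart centred at $x$, a vector bundle $V$ is isomorphic to $\O\ten V(x)$ near $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
First consider a representation $\bV$, with quotient map $p\co\bV^{\an}\to(\bV\git G)^{\an}$. By \cite{Lun2}, this is the analytic Hilbert quotient. Roberts (\cite{Rob}; see also \cite{HH}) shows that for $B\subset(\bV\git G)^{\an}$ open, a coherent $G$-sheaf $F$ on $p^{-1}B$ is locally on $B$ a quotient of some $\O\ten\rho$, and that $(p_*F)^G$ is coherent. The functor $(p_*-)^G$ is exact by Cartan's Theorem B and averaging over a maximal compact subgroup.

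For an algebraic equivariant module $N$, the map $(N^G)^{\an}\to(p_*N^{\an})^G$ is an isomorphism (compare \cite{Nee}). Indeed, it suffices to check this modulo all powers of the maximal ideal of a point, so by exactness we may assume that $N$ is supported on one fibre. Then $N^G$ is finite-dimensional. Now $N$ embeds densely in $\Gamma(\bV^{\an},N^{\an})$, so by averaging $N^G$ is dense in the space of invariants, and hence equal to it.

Given a chart, embed $Y$ in a representation $\bV_0$, and shrink $X'$ so that it is a closed subspace of an open subset of $\C^m$. For $\bV=\bV_0\by\bA^m$, the graph of $f$ makes $X'$ a closed subspace of an open $B\subset(\bV\git G)^{\an}$, and $W=(Y\by\bA^m)^{\an}\cap p^{-1}X'$. Statements (1) and (2) follow by reducing modulo the ideal of $X'$. The projection formula follows from exactness, using a local presentation of $L$.

By (2), a closed substack is locally the zero locus of a section of some $\O\ten\rho$. By (1), this section is locally $\sum_{j=1}^m g_jh_j$, with $g_j$ holomorphic on $X'$ and $h_j\in(O(Y)\ten\rho)^G$. The substack is then the pullback along $(f,g)$ of $[Y_1/G]^{\an}$, where $Y_1\subset Y\by\bA^m$ is defined by $\sum t_jh_j=0$. Since $Y_1\git G$ is closed in $Y\git G\by\bA^m$, this gives a chart over a closed subspace of $X'$, whose ideal is $\pi_*\sI$ by (1). This proves (3).

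If $F(x)=0$, the support of $F$ misses the fibre over $x$, and it has closed image by (3). The lifting property is exactness of $\pi_*(V^{\vee}\ten-)$. Finally, the identity of $V(x)$ lifts to a map $\O\ten V(x)\to V$, which is surjective near $x$ and hence an isomorphism.
\end{proof}

\begin{examples}\label{goodex}
\begin{enumerate}
\item A separated analytic Deligne--Mumford stack has the form $[W/G]$ locally over its coarse moduli space, with $G$ finite and fixing a point $w$. After shrinking, $W$ embeds equivariantly as a closed subspace of an invariant open subset of its Zariski tangent space at $w$. By Lemma \ref{basic}(3), the coarse space is a good moduli space.
\item If a reductive group $G$ acts on a reduced Stein space $W$, then $[W/G]\to W\git G$ is a good moduli space, by the slice theorem of \cite{Sno} and Lemma \ref{basic}(3).
\item Let $\cX$ be an algebraic stack of finite type over $\C$ with affine diagonal, and with a separated good moduli space $M$ in the sense of \cite{Alp}. By \cite{AHR} Theorem 4.12, each $x\in M(\C)$ has an affine \'etale neighbourhood over which $\cX\to M$ becomes $[Y/G_x]\to Y\git G_x$. Thus $\cX^{\an}\to M^{\an}$ is a good moduli space.
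\end{enumerate}
\end{examples}

\begin{lemma}\label{fingen}
Let $E,F$ be coherent sheaves on $\fX$. Locally on $X$, the algebra $\bigoplus_k\pi_*\Sym^kE$ is finitely generated. If $\sI$ is an ideal with $\pi_*\sI$ nilpotent, then locally on $X$ we have $\pi_*(F\ten\sI^k)=0$ for $k\gg0$.
\end{lemma}
\begin{proof}
When $E$ and $F$ have the form $\O\ten\rho$, Lemma \ref{basic}(1) and Hilbert's finiteness theorem show that $\bigoplus\pi_*\Sym^kE$ is finitely generated, and that $\bigoplus\pi_*(F\ten\Sym^kE)$ is a finite module over it. Both statements pass to quotients of $E$ and $F$, so hold in general. Hence $\bigoplus\pi_*(F\ten\sI^k)$ is a finite module over the finitely generated algebra $\bigoplus\pi_*\sI^k$. Homogeneous elements of positive degree in this algebra are nilpotent, so the algebra and the module vanish in large degrees.
\end{proof}

From now on, $\pi\co\fX\to X$ is a good moduli space with $X$ compact.

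\subsection{Closed points}

Let $\fX^{\ge s}$ be the reduced closed substack of points whose stabiliser has dimension at least $s$.

\begin{lemma}\label{gerbe}
There are a reduced closed substack $\fS\subset\fX$ with good moduli space $X_{\red}$, and a dense Zariski open $X^{\circ}\subset X_{\red}$, such that $\fS\to X_{\red}$ has the form $X'\by BG\to X'$ locally on $X^{\circ}$.
\end{lemma}
\begin{proof}
Put $t(G):=(\dim G,|\pi_0G|)$, ordered lexicographically, so $t(H)<t(G)$ for proper closed subgroups $H<G$. By the slice theorem, the value of $t$ on stabilisers of closed orbits is upper semicontinuous for the Zariski topology of any $Y\git G$. Hence the sets $\{x\in X: t(G_x)\ge t_0\}$ are closed and analytic.

For each irreducible component $X_i$, let $(s_i,m_i)$ be the minimum of $t(G_x)$ on $X_i$. Let $X_i^{\circ}$ be the set of points where it is attained and which lie on no other component. Set $X^{\circ}:=\bigcup X_i^{\circ}$, and give $\fS:=\bigcup(\fX^{\ge s_i}\cap\pi^{-1}X_i)$ its reduced structure. It surjects onto $X$, so has good moduli space $X_{\red}$.

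Take a chart $[W/G]$ of $\fS$ centred at $x\in X_i^{\circ}$, with $X'\subset X_i^{\circ}$. All stabilisers in $W$ have dimension $s_i=\dim G$, so all orbits are finite and hence closed. Their stabilisers then have the same value of $t$ as $G$, so equal $G$. As $W$ is reduced, $G$ acts trivially. By Lemma \ref{basic}(1), the non-trivial isotypic components of $O(Y)$ therefore pull back to zero on $X'$, so $W=X'$.
\end{proof}

\subsection{Algebraisable stacks}

\begin{definition}
Say that $\fX\to X$ is \emph{algebraisable} if it is isomorphic to $\cX^{\an}\to M^{\an}$, for $\cX\to M$ as in Examples \ref{goodex}(3) with $M$ proper.

Say that $\fX$ has \emph{enough coherent sheaves} if, for all $x\in X$, every coherent sheaf defined near $x$ is a quotient, near $x$, of a coherent sheaf defined on all of $\fX$.
\end{definition}

By Lemma \ref{basic}, the second condition is equivalent to asking that every vector bundle defined near $x$ be a summand, near $x$, of a coherent sheaf on $\fX$.

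\begin{lemma}\label{algenough}
If $\fX\to X$ is algebraisable, then $\fX$ has enough coherent sheaves, and these may be taken algebraic.
\end{lemma}
\begin{proof}
Take an affine \'etale neighbourhood $U\to M$ of $x$ with $\cX_U=[Y/G_x]$, and let $V=\O\ten\rho$. The map $j\co\cX_U\to\cX$ is affine, so $j^*j_*V\to V$ is surjective. Since $j_*V$ is the union of its coherent subsheaves (\cite{LMB} Proposition 15.4), one of them surjects onto $V$. Now apply Lemma \ref{basic}(2).
\end{proof}

\begin{lemma}\label{K}
If $\fX$ has enough coherent sheaves, there is a coherent sheaf $K$ on $\fX$ such that, near each point of $X$, some faithful vector bundle and its dual are summands of $K$. In particular, $K$ is faithful.
\end{lemma}
\begin{proof}
In a chart, $\O\ten\rho$ is faithful when $\rho$ is. Choose a sheaf having $\O\ten(\rho\oplus\rho^{\vee})$ as a summand near a given point, and take a finite sum of such sheaves by compactness.
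\end{proof}

\section{Regular sheaves}\label{regsn}

In Sections \ref{regsn}--\ref{existsn}, we assume that $X=M^{\an}$ for a proper algebraic space $M$. The letter $U$ always denotes an affine scheme \'etale over $M$. We put $\fX_U:=\fX\by_XU^{\an}$, and write $F_U$ for the pullback of a sheaf $F$ to $\fX_U$. Since $M$ is separated, the map $U\to M$ and the schemes $U\by_M\dots\by_MU$ are affine.

\subsection{Definitions and basic properties}

For coherent sheaves $F,N$ on $\fX$, let $\sE^1(F,N)$ be the sheaf on $X$ associated to the presheaf of Yoneda groups $X'\mapsto\mathrm{Ext}^1_{\Coh(\fX_{X'})}(F,N)$. Locally there is an exact sequence $L_2\to L_1\to L_0\to F\to0$ with the $L_i$ vector bundles. By Lemma \ref{basic}(4), $\sE^1(F,N)$ is the first cohomology of $\pi_*\sHom(L_{\bullet},N)$, so it is coherent. An extension of $F$ by $N$ determines a section of this sheaf, which we call its \emph{class}.

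\begin{definition}
Let $h(F)$, $h(F,N)$ and $h^1(F,N)$ be the coherent sheaves on $M$ whose analytifications are $\pi_*F$, $\pi_*\sHom(F,N)$ and $\sE^1(F,N)$. A map $F_U\to N_U$ is \emph{regular} if it lies in $\Gamma(U,h(F,N))\subset\Hom(F_U,N_U)$.
\end{definition}

Composition and tensor product of local morphisms, and their action on extensions, are given by maps of coherent sheaves on $X$. These maps are algebraic by GAGA. In particular, regular maps are closed under composition and tensor product.

\begin{definition}
A \emph{regular sheaf} on $\fX_U$ is a sheaf $V$ identified with the image of a regular idempotent of $F_U$, for some coherent sheaf $F$ on $\fX$. For regular sheaves $V,V'$, taking the corresponding summands defines coherent sheaves $h(V)$, $h(V,V')$ and $h^1(V,V')$ on $U$. Their global sections are called regular sections, regular maps and regular classes.
\end{definition}

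The operations $\oplus$, $\ten$, $\Sym^d$ and $\sHom$ preserve regular sheaves, as does pullback along $M$-morphisms $U'\to U$. The canonical maps between these constructions are regular, since they come from maps of sheaves on $\fX$.

Analytification of coherent sheaves is exact and faithful, and $U$ is affine. This gives the following principle.
\begin{itemize}
\item[$(*)$] If $\phi$ is a map of coherent sheaves on $U$, and a global algebraic section lies locally on $U^{\an}$ in the image of $\phi^{\an}$, then it is the image of a global algebraic section.
\end{itemize}
For instance, if a regular map $V\to V'$ is an isomorphism, then applying $(*)$ to $h(V',V)\to h(V',V')$ shows that its inverse is regular.

All of this applies to a closed substack $\fY\subset\fX$, whose moduli space is a closed subspace $M'\subset M$. We then abbreviate $\fY_{U\by_MM'}$ to $\fY_U$. Regular sheaves on $\fY_U$ are the regular sheaves on $\fX_U$ killed by the ideal of $\fY$, with the same regular maps.

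\subsection{Extensions}

\begin{proposition}\label{ext}
Let $V,V'$ be regular sheaves on $\fX_U$. Every $\xi\in\Gamma(U,h^1(V,V'))$ is the class of an extension $0\to V'\to V''\to V\to0$ of regular sheaves and regular maps.
\end{proposition}
\begin{proof}
Write $V,V'$ as the images of idempotents $e,e'$ of $F_U,N_U$, and regard $\xi$ as an element of $\Gamma(U,h^1(F,N))$ with $\xi=e'\xi e$. Let $j\co U\to M$ be the structure map. The flat $\O_M$-algebra $\sA:=j_*\O_U$ is the directed union of its coherent subsheaves $\sA_k$. Put $N_k:=N\ten\pi^*\sA_k^{\an}$, and define $F_k$ likewise.

For any coherent $F'$, and $q=0,1$ (with $h^0:=h$), the natural map
\begin{equation}\label{colim}
j_*j^*h^q(F',N)=h^q(F',N)\ten\sA\longrightarrow\varinjlim_k h^q(F',N_k)
\end{equation}
is an isomorphism. To see this, pass to analytic stalks and resolve $F'$ by vector bundles $L_{\bullet}$. The projection formula gives $\pi_*\sHom(L_{\bullet},N_k)=\pi_*\sHom(L_{\bullet},N)\ten\sA_k^{\an}$, and the claim follows from flatness of $\sA$. As $j$ and $U$ are affine, we deduce that
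\[
\varinjlim_k\Gamma(M,h^1(F',N_k))=\Gamma(U,h^1(F',N)),\qquad \varinjlim_k\mathrm{H}^2(M,h(F',N_k))=0.
\]
Local extensions of $F'$ by $N_k$ with a given class form a gerbe on $X$ banded by $\pi_*\sHom(F',N_k)$. By GAGA and the second formula, this gerbe becomes neutral on increasing $k$. Thus every element of $\Gamma(U,h^1(F',N))$ comes from an extension of $F'$ by some $N_k$, defined on all of $\fX$.

It remains to split off the extension we want. Identify $\Gamma(U,j^*\sA)$ with $O(U\by_MU)$, an $O(U)$-module through $\pr_1$. The diagonal is open and closed; let $\varepsilon$ be its characteristic function. Restriction to the diagonal is a map $c\co j^*\sA\to\O_U$, with section $s\co1\mapsto\varepsilon$. Consider only indices $k$ for which $j^*\sA_k$ contains $\varepsilon$. We then get regular maps $c\co(N_k)_U\to N_U$ and $s\co N_U\to(N_k)_U$ with $cs=\id$, and similarly for $F$.

Fix an index $i$, and apply the previous paragraph to $\xi c\in\Gamma(U,h^1(F_i,N))$. This gives an extension
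\[
0\to N_k\to E\to F_i\to0
\]
on $\fX$. Let $\eta$ be the restriction of its class to $U$. Under \eqref{colim}, $\eta$ corresponds to $\pr_2^*(\xi c)\in\Gamma(U\by_MU,h^1(F_i,N))$, so $c\eta=\xi c$. Since $\pr_2^*c\circ\pr_1^*s$ is multiplication by $\varepsilon$, the class $\eta s$ corresponds to $\varepsilon\,\pr_2^*\xi=\varepsilon\,\pr_1^*\xi$. So does $s\xi$. Increasing $k$, we may therefore assume that $\eta s=s\xi$.

The regular idempotents $p:=sec$ of $(F_i)_U$ and $p':=se'c$ of $(N_k)_U$ now satisfy $\eta p=s\xi c=p'\eta$. Locally on $U^{\an}$, the pair $(p',p)$ thus extends to an endomorphism of $E$. Applying $(*)$ to
\[
\ker\bigl(h(E,E)\to h(N_k,F_i)\bigr)\longrightarrow h(N_k,N_k)\oplus h(F_i,F_i),
\]
we find a regular endomorphism $q$ of $E_U$ inducing $(p',p)$. Then $(q^2-q)^2=0$, so $3q^2-2q^3$ is a regular idempotent inducing $(p',p)$. Its image is the required extension.
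\end{proof}

\subsection{Lifting vector bundles}\label{liftsn}

Fix an ideal $\sI\subset\O_{\fX}$ with $\pi_*\sI$ nilpotent. Equivalently, its zero locus contains all the closed points. Let $\fX_n$ be the closed substack defined by $\sI^n$, and for a sheaf $V$ write $V_n:=V/\sI^nV$.

\begin{definition}
An \emph{$\sI$-regular bundle} is a vector bundle $V$ on $\fX_U$, with a regular structure on each $V_n$ such that the maps $V_{n+1}\to V_n$ are regular. A map or a section is regular if all its reductions are. Write $\Gamma_{\reg}(V)$ for the module of regular sections.
\end{definition}

For $\sI=0$, these are just the regular vector bundles. In general, $\sI$-regular bundles are closed under $\oplus$, $\ten$, $\Sym^d$, duals and pullback along $U'\to U$, by applying these operations on each $\fX_n$.

The next result uses an analytic counterpart of the coherent completeness theorem of \cite{AHR}.

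\begin{proposition}\label{lift}
Every regular vector bundle $V_1$ on $(\fX_1)_U$ is the reduction of an $\sI$-regular bundle on $\fX_U$.
\end{proposition}
\begin{proof}
Suppose that $V_1$ has been lifted to a regular vector bundle $V_n$ on $(\fX_n)_U$. We work on $\fX_{n+1}$, with the square-zero ideal $\sJ=\sI^n/\sI^{n+1}$. An extension of $F$ by $N$, where both are killed by $\sJ$, yields a multiplication map $F\ten\sJ\to N$. By GAGA this defines a map $h^1(F,N)\to h(F\ten\sJ,N)$, and passing to summands gives
\[
\theta\co h^1(V_n,V_n\ten\sJ)\to h(V_n\ten\sJ,V_n\ten\sJ).
\]
By the local criterion for flatness, an extension is a vector bundle lifting $V_n$ if $\theta$ sends its class to the identity. Locally $V_n\cong\O\ten\rho$, so such extensions exist locally. By $(*)$, there is a regular class $\xi$ with $\theta(\xi)=\id$, and Proposition \ref{ext} provides $V_{n+1}$.

Over a small Stein open subset of $U^{\an}$, choose a bundle $L=\O_{\fX}\ten\rho$ and an isomorphism $L_1\cong V_1$. By exactness of $\pi_*$ and Theorem B, it lifts to compatible isomorphisms $L_n\cong V_n$ for all $n$. For two such bundles $L,L'$, Lemma \ref{fingen} shows that locally $\pi_*\sHom(L,L')=\pi_*\sHom(L_n,L'_n)$ for $n\gg0$. The compatible isomorphisms $L_n\cong L'_n$ on an overlap therefore come from a unique isomorphism $L\cong L'$. By uniqueness these satisfy the cocycle condition, so the bundles $L$ glue.
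\end{proof}

\begin{lemma}\label{sections}
For an $\sI$-regular bundle $T$, the $O(U)$-module $\Gamma_{\reg}(T)$ is finitely generated, with analytification $\pi_*T$. Its $\sI$-adic filtration is finite, with graded pieces $\Gamma(U,h(T_1\ten\sI^k))$.
\end{lemma}
\begin{proof}
Let $T_1$ be a summand of $F_U$. Then $\sI^kT/\sI^{k+1}T=T_1\ten\sI^k$ is a summand of $(F\ten\sI^k)_U$. By Lemma \ref{fingen} and compactness of $X$, its direct image vanishes for all $k$ beyond some $k_0$. Locally on $U^{\an}$ we also have $\pi_*(\sI^kT)=0$ for $k\gg0$, so this holds everywhere for $k>k_0$. Hence $\pi_*T=\pi_*T_n$ and $\Gamma_{\reg}(T)=\Gamma(U,h(T_n))$ for $n>k_0$. The last statement follows from the exact sequences $0\to T_1\ten\sI^k\to T_{k+1}\to T_k\to0$ of regular sheaves.
\end{proof}

\section{Frame bundles and simplicial affine schemes}\label{framesn}

We keep the ideal $\sI$ of \S\ref{liftsn}. As in the algebraic setting of \cite{EHKV}, the frame bundle of a faithful vector bundle will serve as an atlas.

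\subsection{Regular functions}\label{regfn}

Take $\sI$-regular bundles $V^0,\dots,V^n$ of rank $r$ on $\fX_U$, and let $P$ be the fibre product over $\fX_U$ of their frame bundles $\Fr(V^i)$. Put
\[
E:=\bigoplus_i\bigl(V^i\oplus(V^i)^{\vee}\bigr)^{\oplus r},\qquad R:=\bigoplus_iV^i\ten(V^i)^{\vee}.
\]
A frame and its dual frame give maps $V^i\to\O^r$ and $(V^i)^{\vee}\to\O^r$. This embeds $P$ in the analytic spectrum of $\Sym E$, with ideal generated by the image of the regular map
\begin{equation}\label{rel}
R\to\Sym^2E\oplus\O,\qquad v\ten\lambda\mapsto\sum_{k=1}^rv^{(k)}\lambda^{(k)}-\lambda(v),
\end{equation}
where $(k)$ indicates the $k$th copy in $E$.

\begin{definition}
The ring $B$ of \emph{regular functions} on $P$ is the image of $A:=\bigoplus_d\Gamma_{\reg}(\Sym^dE)$ in $\Gamma(P,\O)$.
\end{definition}

\begin{proposition}\label{frame}
The $O(U)$-algebra $B$ is finitely generated. In a chart where $V^i=\O\ten\rho_i$, the map $P\to(\Spec B)^{\an}$ is the pullback along $f$ of the analytification of
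\[
[(Y\by\GL_r^{n+1})/G]\to(Y\by\GL_r^{n+1})\git G.
\]
If $V^0$ is faithful, then $P\to(\Spec B)^{\an}$ is an isomorphism.
\end{proposition}
\begin{proof}
Let $E_1$ be a summand of $F_U$. By Lemma \ref{sections}, the $\sI$-adic filtration on $A$ is finite in each degree, and the associated graded algebra is a quotient of
\[
\bigoplus_m\Gamma\bigl(U,h(\Sym^m(F\oplus\sI))\bigr).
\]
By Lemma \ref{fingen} and compactness, $\bigoplus\pi_*\Sym^m(F\oplus\sI)$ is generated in bounded degrees. The displayed algebra is thus finitely generated, and hence so is $A$.

Let $J\subset A$ be the image of $\bigoplus_d\Gamma_{\reg}(R\ten\Sym^dE)$ under \eqref{rel}. The $\O_{U^{\an}}$-algebra associated to $A/J$ is the cokernel of
\[
\bigoplus_d\pi_*(R\ten\Sym^dE)\to\bigoplus_d\pi_*\Sym^dE.
\]
In the given chart, Lemma \ref{basic}(1) identifies this with the pullback along $f$ of $O(Y\by\GL_r^{n+1})^G$. Thus $P\to(\Spec A/J)^{\an}$ has the stated local form, and such charts cover $U^{\an}$ by Lemma \ref{basic}(4). In particular this map is a good moduli space, so $A/J$ injects into $\Gamma(P,\O)$, and $B=A/J$.

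If $V^0$ is faithful and the chart is centred, then $\rho_0$ embeds $G$ in $\GL_r$. The action on $Y\by\GL_r^{n+1}$ is then free with affine quotient, which gives the last statement.
\end{proof}

\subsection{Passage to algebraic stacks}

Following \cite{Pri}, call a simplicial affine scheme $Q_{\bullet}$ an \emph{Artin $1$-hypergroupoid} if its horn maps $Q_m\to\Hom(\Lambda^m_k,Q_{\bullet})$ are smooth surjections for $m=1$ and isomorphisms for $m>1$. It is then the nerve of a smooth groupoid, and presents an algebraic stack with affine diagonal. This is the classical case $n=1$ of \cite{Pri} Proposition 4.1.

\begin{proposition}\label{present}
If $U\to M$ is surjective and $\fX_U$ carries a faithful $\sI$-regular bundle $V$, then $\fX\to X$ is algebraisable.
\end{proposition}
\begin{proof}
Adding trivial summands on the components of $U$, we may assume that $V$ has constant rank $r$. Let $U_{\bullet}$ be the \v Cech nerve of $U\to M$, and $P_{\bullet}$ that of the smooth surjection $\Fr(V)\to\fX$. Then $P_n$ is the fibre product over $\fX_{U_n}$ of the frame bundles of $\pr_0^*V,\dots,\pr_n^*V$. Let $B_n$ be its ring of regular functions and $Q_n:=\Spec B_n$. By Proposition \ref{frame}, $P_n=Q_n^{\an}$.

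The map $P_n\to P_m$ given by $\alpha\co[m]\to[n]$ covers $U_n\to U_m$, and is induced by the regular identifications of the pullback of $\pr_i^*V$ with $\pr_{\alpha(i)}^*V$. It therefore carries $B_m$ into $B_n$. This makes $Q_{\bullet}$ a simplicial affine scheme over $U_{\bullet}$, of finite type in each level, with $Q_{\bullet}^{\an}=P_{\bullet}$.

Analytification commutes with finite limits, and detects isomorphisms and smooth surjections. So $Q_{\bullet}$ is an Artin $1$-hypergroupoid. The stack $\cX=[Q_0/Q_1]$ has a map to $M=U_0/U_1$ whose analytification is $\pi$.

It remains to show that $\cX\to M$ is a good moduli space, which can be checked over $U$ (\cite{Alp} Proposition 4.7). The map $Q_0\to\cX_U$ is a smooth surjection, since its analytification is, and the associated groupoid is $Q_1\by_{U_1}U\rightrightarrows Q_0$. The matrix comparing two frames of $V$ has regular entries, because they are the coefficients of the regular section $\id$ of $V\ten V^{\vee}$. This gives a morphism $Q_1\by_{U_1}U\to Q_0\by\GL_r$, which is analytically an isomorphism. Hence $\cX_U=[Q_0/\GL_r]$. Finally, since $O(Y\by\GL_r)^{G\by\GL_r}=O(Y)^G$, the local form in Proposition \ref{frame} shows that $O(U)\to B_0^{\GL_r}$ is analytically an isomorphism, so it is an isomorphism.
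\end{proof}

\section{Existence of coherent sheaves}\label{existsn}

In this section we work on the substack $\fS$ of Lemma \ref{gerbe}. We replace $X$ and $M$ by their reductions, and write $\pi$ for $\fS\to X$.

\subsection{The generic gerbe}

The following proposition, which combines the comparison theorem for \'etale cohomology with the extension of finite covers, is in the spirit of To\"en's proof of his birational statement.

\begin{proposition}\label{generic}
Let $F$ be a coherent sheaf on $\fS$ such that $G_x$ acts on $F(x)$ with finite kernel for all $x$. Then there is a coherent sheaf on $\fS$ which is locally free and faithful over a dense Zariski open subset of $X$.
\end{proposition}
\begin{proof}
We may treat the reduced substacks over the irreducible components of $X$ separately, and add the results. So assume that $X$ is irreducible. Choose a non-empty smooth affine open subscheme $U\subset M$, with $U^{\an}\subset X^{\circ}$, over which $F$ is locally free of some rank $r$. Replacing $F$ by $F\oplus\O$, we may assume that $r>0$.

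Apply Proposition \ref{frame} with $\sI=0$ to $P=\Fr(F_U)$, and put $Q:=\Spec B$. Locally $\fS=X'\by BG$ and $F=\O\ten\rho$, so $P\to Q^{\an}$ becomes
\[
X'\by[\GL_r/G]\to X'\by\GL_r/\rho(G).
\]
Thus $Q$ is smooth and connected, and $P\to Q^{\an}$ is a locally trivial gerbe for the finite group $\Gamma=\ker\rho$.

The band of this gerbe becomes trivial on a finite covering, which is algebraic by the Riemann existence theorem (\cite{SGA1} XII.5.1). On this covering, the gerbe is classified by a degree $2$ cohomology class with coefficients in the centre of $\Gamma$ (\cite{Gir} IV.3.3.3). \'Etale and singular cohomology with finite coefficients agree (\cite{SGA4} XI.4.4), so the class vanishes \'etale locally. An \'etale cover of finite type is generically finite. We thus obtain $0\ne b\in B$ and a finite \'etale surjection $Q'\to\Spec B[b^{-1}]$ over which the gerbe has a section. Writing $P_b$ for the locus $b\ne0$ in $P$, the section is a finite \'etale surjection
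\[
\sigma\co(Q')^{\an}\to P_b
\]
from a complex manifold.

Next we compactify $P_b$. Put $E:=(F\oplus F^{\vee})^{\oplus r}$, a sheaf on all of $\fS$, and let $p\co\bP\to\fS$ be the analytic $\Proj\Sym(E\oplus\O)$. Then $P$ is obtained from the zero locus of the homogenised equations \eqref{rel} by removing the locus at infinity and the locus over $M\setminus U$. The function $b$ comes from a section of $h(\Sym^d(E\oplus\O))$ over $U$, for some $d$. That section extends to a map $\fa\to h(\Sym^d(E\oplus\O))$, where $\fa$ is a power of the ideal of $M\setminus U$. We obtain a map $p^*\pi^*\fa^{\an}\to\O_{\bP}(d)$ whose zero locus meets $P$ in the zero locus of $b$. Hence $P_b$ is a difference of two closed substacks of $\bP$. Its reduced closure $\bar{P}$ is therefore an analytic substack, in which $P_b$ is smooth, dense and Zariski open.

By the Grauert--Remmert theorem (\cite{SGA1} XII.5.3 and XII.5.4), a finite \'etale cover of a dense Zariski open subset of a normal complex space extends to a finite normal cover, uniquely up to unique isomorphism. Apply this to $\sigma$ on the smooth charts of the normalisation of $\bar{P}$. Normality is stable under smooth base change, so the extensions descend. Pushing forward the structure sheaf, we obtain a coherent sheaf $\sH$ on $\bP$ whose restriction to $P_b$ is $\sigma_*\O$.

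Since $p$ is projective, the sheaves $F':=p_*\sH(m)$ are coherent. For $m\gg0$, the map $p^*F'\to\sH(m)$ is surjective over a neighbourhood of any chosen point of the open set $p(P_b)$. These are the standard theorems on proper and projective morphisms (\cite{BS} Chapters III and IV), applied on smooth charts of $\fS$. Fix such an $m$, and let $U'\subset U$ be a dense open subscheme over which $F'$ is locally free. We can then choose $z\in P_b$, with $y=p(z)$ lying over $U'$, such that $F'(y)$ surjects onto the fibre of $\sH(m)$ at $z$.

The kernel of $\Aut(y)$ on $F(y)$ is $\Aut(z)$. This group acts freely on the non-empty fibre of $\sigma$ over $z$, and $\O(1)$ is trivial on $P$. So it acts faithfully on the fibre of $\sH(m)$, and hence on $F'(y)$. Thus $F\oplus F'$ is faithful at $y$. Over $U'$ this sheaf is locally of the form $\O\ten\rho'$ on $X'\by BG$, and $(U')^{\an}$ is connected, so it is faithful over all of $U'$.
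\end{proof}

\subsection{Crossing the boundary}

\begin{proposition}\label{boundary}
Suppose that
\begin{enumerate}
\item some coherent sheaf $E$ on $\fS$ is locally free and faithful over the complement of a nowhere dense closed analytic subset $Z\subset X$;
\item $\fS\by_XZ'$ has enough coherent sheaves for every closed subspace $Z'\subset X$, possibly non-reduced, with $\dim Z'<\dim X$.
\end{enumerate}
Then $\fS$ has enough coherent sheaves.
\end{proposition}
\begin{proof}
Let $L$ be a vector bundle defined near $x$. Put $T_m:=\bigoplus_{a+b\le m}E^{\ten a}\ten(E^{\vee})^{\ten b}$, and let $\sT_m$ be the image of
\[
\pi_*\sHom(T_m,L)\ten\pi_*\sHom(L,T_m)\to\pi_*\sHom(L,L).
\]
Near any point outside $Z$, Lemma \ref{basic}(4) shows that $L$ is a summand of a tensor construction on $E$, so $\id_L$ lies in some $\sT_m$. An increasing chain of coherent subsheaves of a coherent sheaf is locally stationary (\cite{GR} Chapter 5 \S 6). Hence there is one $m$ for which the annihilator of $\id_L$ modulo $\sT_m$ has its zeros in $Z$, on a neighbourhood of $x$.

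Choose an affine \'etale neighbourhood $(U,u)$ of $x$, and identify small analytic neighbourhoods of $u$ and $x$. As $U$ is reduced, there is a non-zero-divisor $g\in O(U)$ vanishing on the preimage of $Z$. By the Nullstellensatz, after replacing $g$ by a power we have a factorisation near $x$
\[
g\cdot\id_L=\beta\alpha,\qquad L\xrightarrow{\alpha}N\xrightarrow{\beta}L,
\]
where $N$ is a finite sum of copies of $T_m$. If $g(u)\ne0$, then $\beta$ is surjective near $x$ and we are done. So assume that $g(u)=0$.

As $\fS$ is reduced and $L$ is locally free, $g^3v=0$ implies $gv=0$ for local sections $v$ of $L$. The inclusion $g^3L\subset gL$ therefore factors as
\begin{equation}\label{factor}
g^3L\to N\to gL,\qquad g^3v\mapsto g\alpha(v),\quad n\mapsto g\beta(n).
\end{equation}
The scheme-theoretic image in $M$ of $\Spec O(U)/(g^3)$ has dimension less than $\dim X$. By (2), there is a coherent sheaf $F$ on $\fS$ with a surjection $F\to L/g^3L$ near $x$. Pull back the extension
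\[
0\to g^3L\to L\to L/g^3L\to0
\]
to $F$, and push it out along $g^3L\to N$. This gives a class $\delta$ in the stalk $\sE^1(F,N)_x$. By \eqref{factor}, the image of $\delta$ in $\sE^1(F,gL)_x$ is the obstruction to lifting $F\to L/gL$ to $L$.

Choose generators $\xi_1,\dots,\xi_l$ of the $O(U)$-module $\Gamma(U,h^1(F,N))$. Proposition \ref{ext} gives an extension of regular sheaves
\[
0\to N_U^{\oplus l}\to\tilde{F}\to F_U\to0
\]
with class $(\xi_1,\dots,\xi_l)$. Each $\xi_i$ pulls back to zero on $\tilde{F}$, and the $\xi_i$ generate $\sE^1(F,N)_x$, so $\delta$ also pulls back to zero. The surjection $\tilde{F}\to L/gL$ thus lifts to a map $\tilde{F}\to L$ near $x$. Since $g(u)=0$, this map is surjective near $x$ by Lemma \ref{basic}(4). Being regular, $\tilde{F}$ is a summand near $x$ of a coherent sheaf on $\fS$, which completes the proof.
\end{proof}

\subsection{From germs to \'etale neighbourhoods}

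\begin{proposition}\label{spread}
If $\fS$ has enough coherent sheaves, then every $x\in X$ has an affine \'etale neighbourhood $(U,u)$ such that $\fS_U$ carries a faithful regular vector bundle.
\end{proposition}
\begin{proof}
Near $x$, some faithful vector bundle is the image of an idempotent $e\in\pi_*\sHom(F,F)_x$, with $F$ coherent on $\fS$. Let $\Lambda$ be the \'etale stalk of $h(F,F)$ at $x$. It is a finite algebra over the Henselian local ring $\O^h_{M,x}$, with maximal ideal $\fm$ say, and $\pi_*\sHom(F,F)_x=\Lambda\ten\O_{X,x}$. The reduction of $e$ in $\Lambda/\fm\Lambda$ therefore lifts to an idempotent $e'\in\Lambda$. The element $ee'+(1-e)(1-e')$ is congruent to $1$ modulo $\fm$, so is invertible, and it conjugates $e'$ to $e$. Now $e'$ is defined on an affine \'etale neighbourhood $(U,u)$. Its image is a regular sheaf $V$ which is locally free and faithful over an analytic neighbourhood of $u$. We have to show that these properties hold over a Zariski neighbourhood.

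The map $h(V^{\vee}\ten V)\to h(V,V)$ is surjective at $u$, so we may shrink $U$ until it is surjective. Then $\id_V$ factors locally on each smooth chart through a free sheaf, so $V$ is a vector bundle.

Take $K$ as in Lemma \ref{K}. Near $u$, it is a quotient of a tensor construction $T$ on $V$, by Lemma \ref{basic}(2) and (4). Hence
\[
h(K\ten T)\ten h(T,K)\to h(K\ten K)
\]
is surjective at $u$, and we shrink $U$ until it is surjective. Near any point of $U^{\an}$, choose a faithful bundle $L$ such that $L$ and $L^{\vee}$ are summands of $K$. Projecting to the summand $L^{\vee}\ten L$ of $K\ten K$, we see that
\[
\pi_*\sHom(L,T)\ten\pi_*\sHom(T,L)\to\pi_*\sHom(L,L)
\]
is surjective. So $L$ is locally a summand of a sum of copies of $T$. Thus $T$ is faithful, and hence so is $V$.
\end{proof}

\section{Algebraisation}\label{algsn}

\subsection{Stacks}

\begin{theorem}\label{main}
Let $\pi\co\fX\to X$ be an analytic good moduli space with $X$ compact. The following are equivalent.
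\begin{enumerate}
\item $\fX\to X$ is algebraisable.
\item $X$ is Moishezon, and there is a coherent sheaf $F$ on $\fX$ such that, for a dense set of points $y$ of $\fX$, no non-trivial central torus of $\Aut(y)^{\circ}$ acts trivially on $F(y)$.
\item $X$ is Moishezon, and there is a coherent sheaf $F'$ on $\fX$ such that $G_x$ acts on $F'(x)$ with finite kernel for every $x\in X$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemmas \ref{algenough} and \ref{K} show that (1) implies (2).

Assume (2). Let $\omega$ be the conormal sheaf of the identity section of the inertia stack. In a chart it is the cokernel of $\Omega_W\to\O\ten(\mathrm{Lie}\,G)^{\vee}$, and $\omega(y)$ is the coadjoint representation of $\Aut(y)$. Let $\sI_s$ be the ideal of $\fX^{\ge s}$. By compactness the dimensions of the stabilisers have a maximum $s_0$, and we put
\[
F':=F\oplus\omega\oplus\bigoplus_{s=0}^{s_0}\sI_s.
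\]
Take a chart $[W/G]$ centred at $x$, with fixed point $w$ over $x$, and let $T$ be the identity component of the kernel of $G$ on $F'(x)$. It is normal in $G$, so reductive. It acts trivially on $\omega(x)$, so is central in $G^{\circ}$. Thus $T$ is a torus, and we must show that it is trivial.

For $s=\dim G$, the ideal $\sI_s$ defines a reduced subspace $W_s\ni w$ on which $G^{\circ}$ acts trivially. The exact sequence
\[
\sI_s(w)\to\fm_{W,w}/\fm_{W,w}^2\to\fm_{W_s,w}/\fm_{W_s,w}^2\to0
\]
shows that $T$ acts trivially on the cotangent space at $w$, and hence on every $\O_{W,w}/\fm_{W,w}^k$. Choose generators of $O(Y)$ which are eigenvectors for $T$. By Krull's intersection theorem, those of non-zero weight vanish on a neighbourhood of $w$ in $W$, so $T$ acts trivially on that neighbourhood. There $F$ splits into finitely many weight sheaves. Those of non-zero weight vanish at $w$, and hence on a smaller neighbourhood. This neighbourhood has open image in $\fX$, so meets the dense set of (2) in a point $y$. Then $T$ is central in $\Aut(y)^{\circ}$ and acts trivially on $F(y)$, so $T=1$. This proves (3).

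We now show that (3) implies (1), by induction on $\dim X$, starting from the empty space. Condition (3) is inherited by closed substacks, by Lemma \ref{basic}(3) and because closed subspaces of a Moishezon space are Moishezon. Let $\fS$ be as in Lemma \ref{gerbe}, with ideal $\sI$. The first hypothesis of Proposition \ref{boundary} holds by Proposition \ref{generic}. The second holds by the inductive hypothesis and Lemma \ref{algenough}. So $\fS$ has enough coherent sheaves.

By Proposition \ref{spread} and quasi-compactness, $\fS$ carries a faithful regular vector bundle over an affine \'etale cover of $M_{\red}$. This cover lifts uniquely to an affine \'etale cover $U\to M$. By Proposition \ref{lift}, the bundle lifts to an $\sI$-regular bundle $V$ on $\fX_U$. Since $\fS$ contains all the closed points, $V$ is faithful at those points, and so everywhere by Lemma \ref{basic}(4). Proposition \ref{present} now shows that $\fX\to X$ is algebraisable.
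\end{proof}

Taking $F=0$ gives the following.

\begin{corollary}\label{notori}
Suppose that $\Aut(y)^{\circ}$ has no non-trivial central torus for a dense set of points $y$, as happens if these stabilisers are finite, semisimple or unipotent. Then $\fX\to X$ is algebraisable if and only if $X$ is Moishezon.
\end{corollary}

We can now answer To\"en's question.

\begin{corollary}\label{toen}
A proper complex analytic Deligne--Mumford stack is the analytification of a proper algebraic Deligne--Mumford stack if and only if its coarse moduli space is Moishezon, or equivalently is the analytification of a proper algebraic space.
\end{corollary}
\begin{proof}
If the coarse space is Moishezon, then Examples \ref{goodex}(1) and Corollary \ref{notori} give an algebraisation $\cX\to M$. \'Etale locally on $M$, it has the form $[Y/G_x]\to Y/G_x$ with $G_x$ finite. So $\cX$ is Deligne--Mumford and proper over $M$, hence proper. Conversely, a proper algebraic Deligne--Mumford stack has a proper coarse space $M$ by \cite{KM}, and the same local form shows that $M^{\an}$ is the coarse space of its analytification.
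\end{proof}

\begin{example}\label{k3}
The condition on tori is needed even when $X$ is smooth and projective. Let $X$ be a projective K3 surface. The exponential sequence gives $\mathrm{H}^2(X,\O^{\by})\cong\C/\mathrm{im}\,\mathrm{H}^2(X,\mathbb{Z})$, which contains a class $\beta$ of infinite order. Let $\fX$ be the corresponding $\bG_m$-gerbe. A sheaf as in Theorem \ref{main}(2) would have a summand of weight $n\ne0$ and generic rank $r>0$. Its determinant would be a line bundle of weight $nr$, forcing $nr\beta=0$. So $\fX\to X$ is not algebraisable.
\end{example}

\subsection{Morphisms}

For Deligne--Mumford $\cX$, the next proposition is due to To\"en \cite{Toe} for sheaves and to Lurie (\cite{Lur} Theorem 1.1) for morphisms. For the latter we follow Lurie's idea of transporting the algebra of an atlas.

\begin{proposition}\label{mor}
Let $\cX$ and $\cY$ be algebraic stacks of finite type over $\C$ with affine diagonal, and suppose that $\cX$ has a proper good moduli space. Then the functors
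\[
\Coh(\cX)\to\Coh(\cX^{\an}),\qquad\Hom(\cX,\cY)\to\Hom(\cX^{\an},\cY^{\an})
\]
are equivalences.
\end{proposition}
\begin{proof}
By Lemma \ref{basic}(1), $\pi_*$ commutes with analytification, so the first functor is fully faithful by GAGA on the moduli space. Given an analytic coherent sheaf $F$, Lemma \ref{algenough} and compactness provide an algebraic sheaf $E$ for which
\[
E^{\an}\ten\pi^*\pi_*\sHom(E^{\an},F)\to F
\]
is surjective. The source is algebraic by GAGA. Repeating this for the kernel presents $F$ as the cokernel of an algebraic map.

A stack affine and of finite type over $\cX$ is cut out in some $\Spec\Sym E$ by a coherent sheaf of equations. Its sections are the maps $E\to\O$ satisfying those equations, so its algebraic and analytic sections agree. Applying this to the stack of isomorphisms between two maps $\cX\to\cY$ shows that the second functor is fully faithful.

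Finally, take $g\co\cX^{\an}\to\cY^{\an}$, and let $Y_{\bullet}$ be the \v Cech nerve of an affine atlas of $\cY$. Then each $Y_n$ is affine, and is the relative spectrum of $\sA^{\ten(n+1)}$ for a finitely presented $\O_{\cY}$-algebra $\sA$. By the first equivalence, $g^*$ defines a right exact tensor functor $\Coh(\cY)\to\Coh(\cX)$, which extends to quasi-coherent sheaves by filtered colimits. It sends $\sA$ to a finitely presented algebra, whose relative spectrum $Z_0$ has analytification $\cX^{\an}\by_{\cY^{\an}}Y_0^{\an}$. Thus $Z_0\to\cX$ is a smooth surjection; let $Z_{\bullet}$ be its \v Cech nerve. Applying the functor to global sections of $\sA^{\ten(n+1)}$ gives a simplicial map $Z_{\bullet}\to Y_{\bullet}$, whose analytification is the projection. This descends to a map $\cX\to\cY$ with analytification $g$.
\end{proof}

Together with Theorem \ref{main}, this gives the full analogue of Artin's theorem.

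\begin{corollary}\label{equiv}
Analytification is an equivalence from the $2$-category of algebraic stacks of finite type over $\C$ with affine diagonal and a proper good moduli space, to the $2$-category of analytic stacks with a compact good moduli space satisfying Theorem \ref{main}(2). It restricts to an equivalence between proper algebraic Deligne--Mumford stacks and proper analytic Deligne--Mumford stacks with Moishezon coarse space.
\end{corollary}

\end{document}
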